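\documentclass[twoside,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,latexsym}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\wap}{\operatorname{WAP}}
\newcommand{\ap}{\operatorname{AP}}
\newcommand{\ucb}{\operatorname{UCB}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\proten}{{\widehat{\otimes}}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{{\langle {#1} , {#2} \rangle}}
\newcommand{\sn}[1]{\|{#1}\|_{\#}}

\begin{document}

\large
\title{Almost periodic functionals on Fourier algebras\\ and amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weakly almost periodic and almost periodic functionals on a Banach
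algebra control how its product passes to the bidual and to ultrapowers.
Granirer proved in 1974 that, when a locally compact group $G$ is amenable,
all such functionals on the Fourier algebra $A(G)$ are uniformly continuous.
We prove the converse for every locally compact group.  In particular, a
discrete group is amenable if and only if the almost periodic functionals on
$A(G)$ are just the members of $C^*_r(G)$.  We also show that the analogue of
Bohr's approximation theorem holds for a Lie group exactly when the group is
amenable as a discrete group, and that the almost periodic functionals need
not form an algebra.  Our main tool is an inequality for convolution by
positive measures.
\end{abstract}

\section{Introduction}

A functional $x$ on a Banach algebra $\mc A$ is \emph{weakly almost periodic}
if the map $\mc A\rightarrow\mc A'$, $a\mapsto a\cdot x$, is weakly compact,
and \emph{almost periodic} if this map is compact.  The resulting spaces
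$\wap(\mc A')$ and $\ap(\mc A')$ record how well the product behaves under
weak$^*$-limits.  The first consists of the functionals on which the two Arens
products agree.  On the second, the Arens products also agree with the product
of an ultrapower: Daws observes in \cite[Section~5]{Daws} that taking
weak$^*$-limits gives an algebra homomorphism
$(\mc A)_{\mc U}\rightarrow\ap(\mc A')'$.

To use such results one has to identify the two spaces.  For a group algebra
$L^1(G)$ they are the classical spaces of functions on $G$.  Their members are
uniformly continuous, and for abelian $G$, Bohr's theorem says that the
characters span a dense subspace of the almost periodic functions.

The corresponding spaces for the Fourier algebra $A(G)$ are written
$\wap(\hat G)$ and $\ap(\hat G)$.  They were introduced by Dunkl and Ramirez
\cite{DR} and Granirer \cite{Gran}.  The uniformly continuous functions are now
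replaced by $\ucb(\hat G)$, the closed linear span of $A(G)\cdot A(G)'$.  The
closed span of the characters is replaced by $C^*_\delta(G)$, the C$^*$-algebra
generated by the left translations on $L^2(G)$.  Two questions have accompanied
the subject since then: for which groups $G$ do we have
\[ \wap(\hat G)\subseteq\ucb(\hat G), \qquad\text{and for which do we have}\qquad
\ap(\hat G)=C^*_\delta(G)\,? \]
The latter equality is called the \emph{dual Bohr approximation property}.

Granirer \cite{Gran} proved the inclusion for amenable groups; see also Lau
\cite{Lau}.  The dual Bohr approximation property was proved by Chou
\cite{Chou} for extensions of abelian groups by discrete amenable groups, and
by Hu \cite{Hu} for all amenable groups with an open abelian subgroup.  Chou
and Rindler \cite{Rin} found compact groups for which it fails, using the
projection onto the constant functions; by \cite{Chou}, that projection never
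gives a counterexample for a compact Lie group.  Later work has considered
modified notions of almost periodicity, which are better behaved
\cite{Runde,DawsBohr}, and versions for quantum groups \cite{FKV}.

In this paper we answer the first question completely
(Theorem~\ref{main}).  For every locally compact group $G$,
\[ G\text{ is amenable}\iff \wap(\hat G)\subseteq\ucb(\hat G)
\iff \ap(\hat G)\subseteq\ucb(\hat G). \]
Hence no non-amenable group has the dual Bohr approximation property.  We then
answer the second question for all Lie groups, discrete groups included: such
a group has the property if and only if it is amenable as a discrete group
(Theorem~\ref{lie}).  In particular the property fails for $SU(2)$, where
$\ap(\hat G)$ is not even an algebra.  By contrast, the almost periodic
functionals on the predual of a commutative Hopf von Neumann algebra always
form a C$^*$-algebra \cite{DawsM}.

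The first question turns out to depend on the norm
\[ \sn{x}=\sup\big\{|\ip{x}{uv}| : u,v\in A(G),\ \|u\|\leq1,\ \|v\|\leq1\big\}
\qquad (x\in A(G)'). \]
We need to know that for non-amenable $G$ this is not equivalent to the usual
norm.  For a free group this follows quickly from Haagerup's inequality.  For
discrete groups with a non-abelian free subgroup, closely related phenomena
were found by Losert \cite{Los3}, using radial functions.  The difficulty is to
treat groups about which nothing is known except that they are not amenable.
Here the nearest results are again due to Losert: $G$ is amenable if every
member of $A(G)$ is a finite sum of products \cite{Los1}, or if the multiplier
norm on $A(G)$ is equivalent to the usual norm \cite{Los2}.  We shall extend
the first of these to absolutely convergent sums of products.

After fixing notation, we show that a normalised sum of almost orthogonal
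translates of a positive measure is small for $\sn{\cdot}$.  We find such
measures on any non-amenable group by looking at the top of the spectrum of a
generic convolution operator.  We then assemble them into an almost periodic
functional which is not uniformly continuous.  The last section deals with Lie
groups.

\subsection{Notation and basic concepts}\label{notation}

We write $E'$ for the dual of a Banach space $E$, and $(\cdot|\cdot)$ for inner
products, which are linear in the first variable.  Let $G$ be a locally compact
group with a left Haar measure.  We regard $C_c(G)$ and $L^1(G)$ as
$*$-subalgebras of the measure algebra $M(G)$, and write $\lambda$ for the left
regular representation of $G$, and of $M(G)$, on $L^2(G)$.  Then $C^*_r(G)$ is
the norm closure of $\lambda(L^1(G))$, while $C^*_\delta(G)$ and $VN(G)$ are the
norm closed and the weak$^*$-closed linear spans of $\lambda(G)$.

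For the following facts about $A(G)$, see \cite{Eym} or \cite{KL}.  For
$\xi,\eta\in L^2(G)$ let $\omega_{\xi,\eta}(g)=(\lambda(g)\xi|\eta)$ and
$\omega_\xi=\omega_{\xi,\xi}$.  The unit ball of $A(G)$ consists of the
functions $\omega_{\xi,\eta}$ with $\|\xi\|,\|\eta\|\leq1$, and
$A(G)'=VN(G)$ under the pairing $\ip{x}{\omega_{\xi,\eta}}=(x\xi|\eta)$.  There
is a normal $*$-homomorphism $\Delta$ from $VN(G)$ to the operators on
$L^2(G)\otimes L^2(G)$ with $\Delta(\lambda(g))=\lambda(g)\otimes\lambda(g)$,
and
\begin{equation}\label{eq:coprod}
\ip{x}{\omega_{\xi,\eta}\,\omega_{\xi',\eta'}}
=\big(\Delta(x)(\xi\otimes\xi')\,\big|\,\eta\otimes\eta'\big).
\end{equation}
The Fourier--Stieltjes algebra $B(G)$ contains $A(G)$ as an ideal, and acts on
$VN(G)$ by $\ip{u\cdot x}{v}=\ip{x}{uv}$.  As
$u\cdot\lambda(g)=u(g)\lambda(g)$, we have
\[ C^*_\delta(G)\subseteq\ap(\hat G)\cap\ucb(\hat G). \]

If $G$ is amenable, then $A(G)$ has an approximate identity bounded by $1$.  If
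$G$ is not amenable, then it has a non-amenable open $\sigma$-compact subgroup,
and there is $p\in C_c(G)$ with $p\geq0$, $\int p=1$ and $\|\lambda(p)\|<1$.
See \cite{Pat}.

Let $H$ be a closed subgroup of $G$.  Restriction $A(G)\rightarrow A(H)$ is a
homomorphism and a metric surjection \cite{Herz}, and its adjoint identifies
$VN(H)$ with the von Neumann algebra generated by $\lambda(H)$.  This
identification therefore preserves $\sn{\cdot}$, and
\begin{equation}\label{eq:subgroup}
\ap(\hat H)=\ap(\hat G)\cap VN(H).
\end{equation}

\begin{proposition}\label{sharp}
Let $G$ be a locally compact group.
\begin{enumerate}
\item For $w\in A(G)$ and $\epsilon>0$ there is $\beta>0$ such that
$|\ip{y}{w}|\leq\epsilon$ whenever $\|y\|\leq2$ and $\sn{y}\leq\beta$.
\item Let $(x_n)$ be a sequence in the unit ball of $\ap(\hat G)$ which is Cauchy
for $\sn{\cdot}$.  Then $(x_n)$ converges, both weak$^*$ and for $\sn{\cdot}$, to
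a member of $\ap(\hat G)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a compactly supported $v\in A(G)$ with $\|w-v\|\leq\epsilon/4$, and
$u\in A(G)$ equal to $1$ on the support of $v$.  Then
$|\ip{y}{w}|\leq\epsilon/2+\|u\|\|v\|\sn{y}$, which gives (1).

For (2), let $x$ be a weak$^*$-cluster point of $(x_n)$.  As $\sn{\cdot}$ is
weak$^*$-lower semicontinuous, $\sn{x-x_n}\rightarrow0$, and so
$x_n\rightarrow x$ weak$^*$ by (1).  Now $\sn{y}$ is the norm of the operator
$u\mapsto u\cdot y$, so $u\mapsto u\cdot x$ is a norm limit of compact
operators.
\end{proof}

\section{Convolution by positive measures}

For $\xi\in L^2(G)$, we write $\xi\geq0$ when $\xi$ is a non-negative function.
If $\xi,\eta\geq0$ then $0\leq\omega_{\xi,\eta}\leq\|\xi\|\|\eta\|$.  For a
positive measure $\mu\in M(G)$ we have $|\lambda(\mu)\xi|\leq\lambda(\mu)|\xi|$,
and so $0\leq\mu\leq\nu$ implies that $\|\lambda(\mu)\|\leq\|\lambda(\nu)\|$.  We
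shall repeatedly use the identity
\begin{equation}\label{eq:square}
\big\|\Delta(\lambda(\mu))^*(\alpha\otimes\beta)\big\|^2
=\int\omega_\alpha\,\omega_\beta\;d(\mu*\mu^*)
\qquad(\alpha,\beta\in L^2(G)).
\end{equation}

The next result is our main tool.  We first prove an estimate for vectors of a
special form, by expanding them.  A truncation then shows that, because of
positivity, no other vectors need to be considered.

\begin{theorem}\label{translates}
Let $a\in M(G)$ be positive, let $S=\lambda(a)$, and let $g_1,\ldots,g_N\in G$.
Suppose that
\begin{equation}\label{eq:orth}
\|S\|\leq1,\qquad \|S^*\lambda(g_i^{-1}g_j)S\|\leq N^{-2}\quad(i\neq j).
\end{equation}
Then the operator $Z=N^{-1/2}\sum_{i=1}^N\lambda(g_i)S$ satisfies:
\begin{enumerate}
\item $\|Z^*Z-S^*S\|\leq1/N$;
\item $\sn{Zy}\leq2N^{-1/10}\|y\|$ for all $y\in VN(G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $Z^*Z-S^*S=N^{-1}\sum_{i\neq j}S^*\lambda(g_i^{-1}g_j)S$, which gives
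(1).  In particular $\|Z\|^2\leq2$.  Write $Z=\lambda(\mu)$ with $\mu$ positive,
and let $\nu=\mu*\mu^*$.  We claim that
\begin{equation}\label{eq:claim}
\int\omega_\xi^2\,d\nu\leq3N^{-1/5}\qquad(\xi\geq0,\ \|\xi\|\leq1).
\end{equation}

Fix such a $\xi$, and set $\theta=Z^*\xi$ and $\zeta=Z\theta=\lambda(\nu)\xi$.
Then $\theta,\zeta\geq0$ and $\|\theta\|^2\leq2$.  With
$\theta_{ij}=\lambda(g_i^{-1}g_j)S\theta\geq0$, we have
\begin{equation}\label{eq:expand}
\Delta(Z)^*(\zeta\otimes\zeta)
=N^{-3/2}\sum_{i,j,k}\Delta(S)^*(\theta_{ij}\otimes\theta_{ik}).
\end{equation}
For $\alpha,\beta\geq0$ we have
$\omega_\alpha\omega_\beta\leq\|\beta\|^2\omega_\alpha$.  So, by
(\ref{eq:square}) and symmetry,
\[ \|\Delta(S)^*(\alpha\otimes\beta)\|
\leq\min\big(\|S^*\alpha\|\|\beta\|,\ \|\alpha\|\|S^*\beta\|\big). \]
Now $\|\theta_{ij}\|\leq\|\theta\|$, while
$\|S^*\theta_{ij}\|\leq N^{-2}\|\theta\|$ for $i\neq j$.  Hence each of the $N$
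summands in (\ref{eq:expand}) with $i=j=k$ has norm at most $2$, and every other
summand has norm at most $2N^{-2}$.  Using (\ref{eq:square}) again,
\begin{equation}\label{eq:zeta}
\int\omega_\zeta^2\,d\nu\leq\big(N^{-3/2}\cdot4N\big)^2=16/N.
\end{equation}

Let $t>0$, let $\xi_0=\min(\xi,t\zeta)$, and let
$r=\xi-\xi_0=\max(\xi-t\zeta,0)$.  Pointwise, $r\cdot t\zeta\leq\xi^2/4$, and so
\[ \int\omega_{\xi,r}\,d\nu=\int\omega_{r,\xi}\,d\nu=(\zeta|r)\leq\frac1{4t}. \]
As $0\leq\omega_{\xi_0}\leq\omega_\xi\leq1$, we have
\[ \omega_\xi^2-\omega_{\xi_0}^2\leq2(\omega_\xi-\omega_{\xi_0})
=2(\omega_{r,\xi}+\omega_{\xi_0,r})\leq2(\omega_{r,\xi}+\omega_{\xi,r}). \]
Also $\omega_{\xi_0}\leq t^2\omega_\zeta$.  Together with (\ref{eq:zeta}), this
shows that
\[ \int\omega_\xi^2\,d\nu\leq\frac{16t^4}{N}+\frac1t, \]
and the choice $t=N^{1/5}/2$ proves (\ref{eq:claim}).

Finally, let $\xi,\xi',\eta,\eta'$ be arbitrary vectors of norm at most $1$.  By
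(\ref{eq:coprod}) and (\ref{eq:square}),
\[ |\ip{Zy}{\omega_{\xi,\eta}\,\omega_{\xi',\eta'}}|^2
\leq\|y\|^2\|\Delta(Z)^*(\eta\otimes\eta')\|^2
\leq\|y\|^2\int\omega_{|\eta|}\,\omega_{|\eta'|}\,d\nu. \]
By the Cauchy--Schwarz inequality and (\ref{eq:claim}), this is at most
$3N^{-1/5}\|y\|^2$, and (2) follows.
\end{proof}

To obtain almost periodic functionals we shall need $a$ to be finitely
supported, whereas the measures which we first construct lie in $L^1(G)$.  We
next show that (\ref{eq:orth}) survives discretisation.  This step is not needed
for discrete groups.

\begin{definition}
A bounded net $(\mu_\alpha)$ of positive measures \emph{converges tightly} to
$\mu$ if all of these measures are supported in one compact set, and
$\int F\,d\mu_\alpha\rightarrow\int F\,d\mu$ for each continuous function $F$.
\end{definition}

A partition of unity argument shows that then
$\int F\,d\mu_\alpha\rightarrow\int F\,d\mu$ in norm, for each continuous $F$
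with values in a Banach space.  In particular,
\begin{equation}\label{eq:strict}
\|\lambda(\mu_\alpha)y-\lambda(\mu)y\|\rightarrow0\qquad(y\in C^*_r(G)).
\end{equation}
Tight convergence is preserved by the involution and by convolution.  Taking
Riemann sums, we see that each compactly supported positive measure is a tight
limit of finitely supported positive measures of the same mass.

\begin{proposition}\label{usc}
Let $b\in C_c(G)$ be non-negative, and let $(\mu_\alpha)$ converge tightly to
$b$.  Then $\limsup_\alpha\|\lambda(\mu_\alpha)\|\leq\|\lambda(b)\|$.
\end{proposition}
\begin{proof}
Passing to $\mu_\alpha^**\mu_\alpha$ and $b^**b$, we may suppose that each
$\lambda(\mu_\alpha)$ is self-adjoint.  Let $C$ be a non-empty compact set
containing all the supports, and let $\epsilon>0$.  Choose $c\in C_c(G)$ with
$c\geq b$ and $\|c-b\|_1<\epsilon$, such that the open set $U=\{c>0\}$ contains
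$C$.

The functions $\mu_\alpha*c$ converge uniformly to $b*c\leq c*c$.  They vanish
outside the compact set $C\overline U\subseteq UU$, on which the continuous
function $c*c$ is strictly positive.  So for all large $\alpha$ we have
$\mu_\alpha*c\leq(1+\epsilon)\,c*c$, and then, by induction,
\[ \mu_\alpha^{*n}*c\leq(1+\epsilon)^n\,c^{*(n+1)}\qquad(n\geq1). \]
Fix such an $\alpha$, and let $R=(1+\epsilon)\|\lambda(c)\|$.  Given
$\eta\in C_c(G)$, there is $\xi\geq0$ in $C_c(G)$ with $|\eta|\leq c*\xi$, and so
$\|\lambda(\mu_\alpha)^n\eta\|\leq R^{n+1}\|\xi\|$ for all $n$.  Thus $\eta$ lies
in the spectral subspace of $\lambda(\mu_\alpha)$ for $[-R,R]$.  As $C_c(G)$ is
dense in $L^2(G)$, we get
$\|\lambda(\mu_\alpha)\|\leq R\leq(1+\epsilon)(\|\lambda(b)\|+\epsilon)$.
\end{proof}

\section{Non-amenable groups}\label{nonamen}

Throughout this section, $G$ is $\sigma$-compact and not amenable.  We shall
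obtain measures satisfying (\ref{eq:orth}) from high powers of a single operator
$h$.  For this to work, the states at which $h$ attains its norm must agree on
enough operators.  We arrange this by using the generic differentiability of
convex functions, an idea which goes back to Mazur.

For a self-adjoint operator $h$ and $\tau>0$, we write $E_\tau$ for the spectral
subspace of $h$ corresponding to $[1-\tau,1]$.  Notice that
\begin{equation}\label{eq:low}
\|y\xi\|\leq2\|yh\|\|\xi\|\qquad(y\in VN(G),\ \xi\in E_{1/2}).
\end{equation}

\begin{proposition}\label{generic}
There is a non-negative $m=m^*\in L^1(G)$ such that $h=\lambda(m)$ has norm one,
and such that:
\begin{enumerate}
\item $1$ is a non-isolated point of the spectrum of $h$;
\item for each $N\geq2$ there are a finitely supported positive measure $a$,
elements $g_1,\ldots,g_N\in G$, and $\tau>0$, such that $S=\lambda(a)$ satisfies
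(\ref{eq:orth}), and $\|S\xi\|\geq(1-1/N)\|\xi\|$ for $\xi\in E_\tau$.
\end{enumerate}
\end{proposition}
\begin{proof}
Applying Proposition~\ref{usc} to the function $p$ of Section~\ref{notation}, we
find a finitely supported probability measure $\kappa$ with
$\|\lambda(\kappa)\|<1$.  Fix $f\in C_c(G)$ with $f\geq0$, $f(e)>0$ and
$\int f=1$, and let $U=\{f>0\}$.  Choose a countable subgroup
$\Gamma=\{s_1,s_2,\ldots\}$ which contains the support of $\kappa$ and satisfies
$\Gamma U=G$.  Let $T=\lambda(f)$, and define
\[ b_k=T^*\big(\lambda(s_k)+\lambda(s_k)^*\big)T,\qquad
b(t)=\sum_kt_kb_k\qquad\Big(t\in\prod_k(0,2^{-k})\Big). \]

The function $F(t)=\|b(t)\|$ is continuous and convex.  When all variables but
one are fixed, it is differentiable outside a countable set.  By Fubini's
theorem for the product of the uniform probability measures, there is a point
$t$ at which every partial derivative $\partial_kF(t)$ exists.  Fix this $t$, and
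let $h=b(t)/F(t)$.  Then $h=\lambda(m)$ for some $m=m^*\in L^1(G)$.  Since
$f^**\delta_s*f$ is strictly positive on $sU$, the function $m$ is strictly
positive on $G$.

We first prove (1).  As $|(h\xi|\xi)|\leq(h|\xi|\,|\,|\xi|)$, there are unit
vectors $\xi_n\geq0$ with $(h\xi_n|\xi_n)\rightarrow1$.  So $1$ is in the
spectrum, and it is enough to show that $1$ is not an eigenvalue.  This is the
usual Perron--Frobenius argument.  Let $\xi=\xi_+-\xi_-$ be a non-zero real
function with $h\xi=\xi$.  Then
\[ \|\xi\|^2\geq(h|\xi|\,|\,|\xi|)=\|\xi\|^2+4(h\xi_+|\xi_-). \]
As $m$ is strictly positive, one of $\xi_+,\xi_-$ is zero, and then $\xi=h\xi$ is
strictly positive or strictly negative.  No two such functions are orthogonal.
The eigenspace is closed under complex conjugation, so if it is non-zero then it
is spanned by a positive unit vector.  The right regular representation commutes
with $h$ and preserves positivity, so it fixes this vector.  This is impossible,
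as $G$ is not compact.

We turn to (2).  Call a state $\phi$ of $VN(G)$, not necessarily normal,
\emph{maximal} if $\phi(h)=1$.  For such a state, the linear function
$t'\mapsto\phi(b(t'))$ is bounded above by $F$ and agrees with $F$ at $t$.  Hence
$\phi(b_k)=\partial_kF(t)$ for all $k$, and so the function
\[ \psi(s)=\operatorname{Re}\phi\big(T^*\lambda(s)T\big)\qquad(s\in\Gamma) \]
does not depend on the maximal state $\phi$.  Taking for $\phi$ a cluster point
of the vector states of the vectors $\xi_n\geq0$ above, we see that $\psi\geq0$.
As $b(t)\leq2T^*T$, the number $c=\psi(e)$ is strictly positive.

If $g$ and $g'$ are independent random elements of $\Gamma$ with law
$\kappa^{*n}$, then the expectation of $\psi(g^{-1}g')$ is
\[ \phi\big(T^*\lambda(\kappa^{*n})^*\lambda(\kappa^{*n})T\big)
\leq c\,\|\lambda(\kappa)\|^{2n}. \]
Take $n$ large and sample $N$ times.  As $\psi\geq0$, we find
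$g_1,\ldots,g_N\in\Gamma$ with
\begin{equation}\label{eq:far}
2\psi(g_i^{-1}g_j)<cN^{-2}\qquad(i\neq j).
\end{equation}

Let $h_n=((1+h)/2)^n$, which is a self-adjoint contraction given by a positive
measure.  We claim that
\begin{equation}\label{eq:compress}
\limsup_n\|h_nb_kh_n\|\leq2\psi(s_k)\qquad(k\geq1).
\end{equation}
Indeed, $\|(1-h)h_n\|\rightarrow0$.  So for any unit vectors $\eta_n$, each
weak$^*$-cluster point of the functionals $y\mapsto(yh_n\eta_n|h_n\eta_n)$ is a
maximal state multiplied by a scalar in $[0,1]$.  Thus
$\limsup_n|(h_nb_kh_n\eta_n|\eta_n)|\leq2\psi(s_k)$, and the claim follows as
$h_nb_kh_n$ is self-adjoint.

Let $S_n=c^{-1/2}Th_n$, which is convolution by a non-negative member of
$L^1(G)$.  Taking $s_k=e$ in (\ref{eq:compress}) gives $\limsup_n\|S_n\|\leq1$.
By comparison of positive measures,
$\|S_n^*\lambda(s_k)S_n\|\leq c^{-1}\|h_nb_kh_n\|$ for every $k$.  Let
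$\epsilon>0$.  By (\ref{eq:far}) and (\ref{eq:compress}), we can fix $n$ with
\begin{equation}\label{eq:strictineq}
\|S_n\|<1+\epsilon,\qquad\|S_n^*\lambda(g_i^{-1}g_j)S_n\|<N^{-2}\quad(i\neq j).
\end{equation}

A maximal state $\phi$ vanishes at $(1-h)^2$, so it satisfies
$\phi(hy)=\phi(yh)=\phi(y)$ for all $y$, and hence $\phi(S_n^*S_n)=1$.  Vector
states given by unit vectors of $E_\tau$ can only cluster at maximal states as
$\tau\rightarrow0$.  So there is $\tau\in(0,1/2)$ with
$\|S_n\xi\|\geq(1-\epsilon)\|\xi\|$ for $\xi\in E_\tau$.

Approximating in $L^1(G)$, we find a non-negative $b\in C_c(G)$ such that
$\lambda(b)$ satisfies (\ref{eq:strictineq}) and is bounded below by
$1-2\epsilon$ on $E_\tau$.  Let $(a_\alpha)$ be a net of finitely supported
positive measures converging tightly to $b$.  Apply Proposition~\ref{usc} to
$(a_\alpha)$, and to the finitely many nets $(a_\alpha^**\delta_g*a_\alpha)$ with
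$g=g_i^{-1}g_j$.  We see that $\lambda(a_\alpha)$ satisfies
(\ref{eq:strictineq}) for large $\alpha$.  By (\ref{eq:strict}) and
(\ref{eq:low}), it is also eventually bounded below by $1-3\epsilon$ on $E_\tau$.
If $\epsilon$ is small enough, then $a=(1+\epsilon)^{-1}a_\alpha$ is as required.
\end{proof}

\begin{theorem}\label{small}
Let $h$ be as in Proposition~\ref{generic}, and let $\epsilon>0$.  There are
$z\in C^*_\delta(G)$ with $\|z\|\leq1$, and $\tau>0$, such that:
\begin{enumerate}
\item $\sn{zy}\leq\epsilon\|y\|$ for $y\in VN(G)$;
\item $\|z\xi\|\geq(1-\epsilon)\|\xi\|$ for $\xi\in E_\tau$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $a$, $(g_i)$ and $\tau$ from Proposition~\ref{generic}, form $Z$ as in
Theorem~\ref{translates}, and let $z=(1+1/N)^{-1/2}Z$.  Then $\|z\|\leq1$ and
$\sn{zy}\leq2N^{-1/10}\|y\|$.  For a unit vector $\xi\in E_\tau$ we have
$\|Z\xi\|^2\geq(1-1/N)^2-1/N$.  It remains to take $N$ large.
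\end{proof}

\section{Almost periodic functionals and amenability}

We now combine a sequence of the operators given by Theorem~\ref{small}.  Their
sum need not be bounded, so we use a recursion which stays in the unit ball.

\begin{theorem}\label{construct}
Let $G$ be $\sigma$-compact and not amenable.  Then some member of $\ap(\hat G)$
does not belong to $\ucb(\hat G)$.
\end{theorem}
\begin{proof}
Let $h=\lambda(m)$ be as in Proposition~\ref{generic}.  There are pairwise
disjoint closed intervals $I_n\subseteq(1/2,1)$, tending to $1$, and unit vectors
$\eta_n$ in the corresponding spectral subspaces of $h$.  By (\ref{eq:low}),
$\|\lambda(g)\eta_n-\eta_n\|\leq2\|\lambda(g)h-h\|$, so the functions
$\omega_{\eta_n}$ are equicontinuous.  Passing to a subsequence, we may suppose
that they converge uniformly on compact sets.  Then $(y\eta_n|\eta_n)$ converges
for each $y\in C^*_r(G)$.

We claim that
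\begin{equation}\label{eq:test}
\lim_n\|x\eta_n\|\ \text{ exists for each } x\in\ucb(\hat G).
\end{equation}
First let $x=u\cdot y$, where $y\in VN(G)$ and $u\in A(G)$ has compact support.
For $k\in C_c(G)$, the vector $xk\in L^2(G)$ is supported in
$(\supp u)(\supp k)$, and so lies in $L^1(G)$.  As $x$ commutes with right
convolutions, $x\lambda(k)=\lambda(xk)$.  By density, $xh\in C^*_r(G)$ for every
$x\in\ucb(\hat G)$.  Hence $\|xh\eta_n\|$ converges, and (\ref{eq:test}) follows
as $\|h\eta_n-\eta_n\|\rightarrow0$.

Next, given $l\geq1$ and $\epsilon>0$, there is $y\in C^*_\delta(G)$ with
$0\leq y\leq1$ and
\begin{equation}\label{eq:window}
\|y\eta_l-\eta_l\|\leq\epsilon,\qquad\|y\eta_n\|\leq\epsilon\quad(n\neq l).
\end{equation}
To see this, approximate $m$ by members of $C_c(G)$, discretise and symmetrise.
By (\ref{eq:strict}), this gives a bounded net $(k_\alpha)$ of self-adjoint
members of $C^*_\delta(G)$ with $k_\alpha w\rightarrow hw$ for all
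$w\in C^*_r(G)$.  By induction $k_\alpha^jh\rightarrow h^{j+1}$ for each $j$, and
so $F(k_\alpha)h\rightarrow F(h)h$ for each continuous function $F$.  Choose
$F:\mathbb R\rightarrow[0,1]$ equal to $1$ on $I_l$ and to $0$ on the other
intervals.  By (\ref{eq:low}), $y=F(k_\alpha)$ satisfies (\ref{eq:window}) for
large $\alpha$.

Let $x_0=0$, $v_0=1$ and $n_0=0$.  We shall inductively choose
$x_j,v_j\in C^*_\delta(G)$, integers $n_j\geq n_{j-1}+2$, and numbers
$\beta_j>0$.  At stage $j$, let
$\gamma_j=2^{-j-1}\min(1,\beta_1,\ldots,\beta_{j-1})$.  By Theorem~\ref{small},
there are a contraction $z_j\in C^*_\delta(G)$ and $n_j\geq n_{j-1}+2$ with
\[ \sn{z_jy}\leq\gamma_j\|y\|\quad(y\in VN(G)),\qquad
\|z_j\eta_{n_j}\|\geq0.99. \]
Let $y_j$ satisfy (\ref{eq:window}) with $l=n_j$ and $\epsilon=2^{-j}/100$, and
define
\[ x_j=(1-z_jz_j^*)^{1/2}x_{j-1}+z_jy_jv_{j-1},\qquad
v_j=(1-y_j^2)^{1/2}v_{j-1}. \]
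We make some estimates before choosing $\beta_j$.

The row operator with entries $(1-z_jz_j^*)^{1/2}$ and $z_j$ has norm one, so
$\|x_j\xi\|^2\leq\|x_{j-1}\xi\|^2+\|y_jv_{j-1}\xi\|^2$.  By induction,
\begin{equation}\label{eq:energy}
\|x_j\xi\|^2+\|v_j\xi\|^2\leq\|\xi\|^2\qquad(\xi\in L^2(G)).
\end{equation}
As $0\leq1-(1-s^2)^{1/2}\leq s$ for $s\in[0,1]$, we also have
\[ \|v_j\eta_n-\eta_n\|\leq\|v_{j-1}\eta_n-\eta_n\|+\|y_j\eta_n\|. \]
Summing these inequalities, and then using (\ref{eq:energy}), we get
\begin{equation}\label{eq:inactive}
\|v_j\eta_n-\eta_n\|\leq0.01,\qquad\|x_j\eta_n\|\leq0.15
\qquad(n\notin\{n_1,\ldots,n_j\}).
\end{equation}
Applying this with $j-1$ in place of $j$ shows that
$\|y_jv_{j-1}\eta_{n_j}-\eta_{n_j}\|\leq0.02$, and so
\[ \|x_j\eta_{n_j}\|\geq0.99-0.02-0.15=0.82. \]
Choose a unit vector $\zeta_j$ with $(x_j\eta_{n_j}|\zeta_j)\geq0.82$.  By
Proposition~\ref{sharp}, there is $\beta_j>0$ such that
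$|(y\eta_{n_j}|\zeta_j)|\leq0.3$ whenever $\|y\|\leq2$ and $\sn{y}\leq\beta_j$.
This completes stage $j$.

By (\ref{eq:energy}), all the $x_j$ and $v_j$ are contractions.  We have
\[ x_j-x_{j-1}=z_j\Big(y_jv_{j-1}
-z_j^*\big(1+(1-z_jz_j^*)^{1/2}\big)^{-1}x_{j-1}\Big), \]
and so $\sn{x_j-x_{j-1}}\leq2\gamma_j$.  By Proposition~\ref{sharp}, $(x_j)$
converges weak$^*$ to some $x\in\ap(\hat G)$, and
$\sn{x-x_j}\leq\sum_{k>j}2\gamma_k\leq\beta_j$.  Hence
$\|x\eta_{n_j}\|\geq0.5$ for each $j$.  On the other hand, (\ref{eq:inactive})
gives $\|x\eta_{n_j+1}\|\leq0.15$ for each $j$.  By (\ref{eq:test}),
$x\notin\ucb(\hat G)$.
\end{proof}

We can now prove our main result.  Here $\proten$ is the Banach space projective
tensor product, and $(A(G))_{\mc U}$ is the Banach algebra ultrapower, as in
\cite{Daws}.

\begin{theorem}\label{main}
For a locally compact group $G$, the following are equivalent:
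\begin{enumerate}
\item $G$ is amenable;
\item $\wap(\hat G)\subseteq\ucb(\hat G)$;
\item $\ap(\hat G)\subseteq\ucb(\hat G)$;
\item the product map $A(G)\proten A(G)\rightarrow A(G)$ is surjective;
\item for every ultrafilter $\mc U$, the products span a dense subspace of
$(A(G))_{\mc U}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By duality, (4) holds if and only if $\sn{\cdot}$ is equivalent to the norm of
$VN(G)$.

Let $G$ be amenable, and let $(u_\alpha)$ be an approximate identity for $A(G)$
bounded by $1$.  Then $\sn{\cdot}=\|\cdot\|$, so (4) holds.  Choosing a suitable
$u_\alpha$ in each coordinate shows that (5) holds.  For (2) we repeat Granirer's
argument.  If $x\in\wap(\hat G)$, then the net $(u_\alpha\cdot x)$ lies in a
weakly compact set and tends weak$^*$ to $x$.  It thus converges weakly, and
$x\in\ucb(\hat G)$.  Clearly (2) implies (3).

Now suppose that $G$ is not amenable, and let $H$ be a non-amenable open
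$\sigma$-compact subgroup.  By Theorem~\ref{small}, there are
$z_n\in VN(H)\subseteq VN(G)$ with $\|z_n\|\rightarrow1$ and
$\sn{z_n}\rightarrow0$, so (4) fails.  If $\mc U$ is a non-principal ultrafilter
on $\mathbb N$, then $(u_n)\mapsto\lim_{n\rightarrow\mc U}\ip{z_n}{u_n}$ is a
functional of norm one on $(A(G))_{\mc U}$ which vanishes on all products.  So
(5) fails.

Finally, let $x\in\ap(\hat H)\setminus\ucb(\hat H)$ be given by
Theorem~\ref{construct}.  Then $x\in\ap(\hat G)$ by (\ref{eq:subgroup}).  As $H$
is open, extension by zero embeds $A(H)$ in $A(G)$.  The adjoint of this
embedding is a projection $P$ of $VN(G)$ onto $VN(H)$ with
$P(u\cdot y)=(u|_H)\cdot P(y)$.  So $P$ maps $\ucb(\hat G)$ into $\ucb(\hat H)$.
Thus $x\notin\ucb(\hat G)$, and (3) fails.
\end{proof}

\begin{corollary}\label{discrete}
A locally compact group with the dual Bohr approximation property is amenable.
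For a discrete group $G$, each of the equalities $\ap(\hat G)=C^*_r(G)$ and
$\wap(\hat G)=C^*_r(G)$ is equivalent to $G$ being amenable.
\end{corollary}
\begin{proof}
We always have $C^*_\delta(G)\subseteq\ucb(\hat G)$.  When $G$ is discrete, the
finitely supported functions are dense in $A(G)$, and so
\[ \ucb(\hat G)=C^*_r(G)=C^*_\delta(G)\subseteq\ap(\hat G)\subseteq\wap(\hat G). \]
Now apply Theorem~\ref{main}.
\end{proof}

For $\mc A=A(G)$ with $G$ discrete, the dual Banach algebras $\wap(\mc A')'$ and
$\ap(\mc A')'$ of \cite[Section~5]{Daws} both map onto the reduced
Fourier--Stieltjes algebra $C^*_r(G)'$.  The corollary says that these maps are
injective precisely when $G$ is amenable.  Together with \cite{Hu}, it also shows
that a group with an open abelian subgroup has the dual Bohr approximation
property if and only if it is amenable.

\section{Bohr approximation for Lie groups}

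It remains to consider amenable groups, and we begin with a positive result.  The
\emph{support} of $x\in VN(G)$ is the set of common zeros of those $u\in A(G)$
with $u\cdot x=0$.  Any $u\in B(G)$ with $u\cdot x=0$ also vanishes on this set.
By a theorem of Takesaki and Tatsuuma \cite{TT}, an operator whose support lies
in a closed subgroup $H$ belongs to $VN(H)$.  For abelian $H$ and discrete $G/H$,
the following is in \cite{Chou}.

\begin{proposition}\label{extension}
Let $G$ be amenable, and let $H$ be a closed normal subgroup such that $G/H$ is
abelian or discrete.  If $H$ has the dual Bohr approximation property, then so
does $G$.  In particular, every solvable locally compact group has the property.
\end{proposition}
\begin{proof}
The space $\ap(\hat G)$ is a closed $B(G)$-submodule of $VN(G)$.  It is invariant
under left multiplication by $\lambda(G)$, as translations are isometric
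automorphisms of $A(G)$.  By (\ref{eq:subgroup}) and the hypothesis on $H$, if
$y\in\ap(\hat G)$ and $\lambda(g)^*y$ is supported in $H$ for some $g\in G$, then
$y\in C^*_\delta(G)$.  We show that such elements $y$ span a dense subspace of
$\ap(\hat G)$.

Let $x\in\ap(\hat G)$, and let $K$ be the norm closure of
$\{u\cdot x:u\in A(G),\ \|u\|\leq1\}$.  Then $K$ is compact, so it is
weak$^*$-closed, and the norm and weak$^*$ topologies agree on it.  Using an
approximate identity bounded by $1$, we see that $u\cdot x\in K$ for all $u$ in
the unit ball of $B(G)$.

Suppose that $G/H$ is discrete.  As it is amenable, it has a net $(u_\alpha)$ of
finitely supported positive definite functions of norm one which tends pointwise
to $1$.  Regard these as members of $B(G)$.  Then $u_\alpha v\rightarrow v$ for
compactly supported $v\in A(G)$, so $u_\alpha\cdot x\rightarrow x$ weak$^*$, and
hence in norm.  Each $u_\alpha\cdot x$ is a linear combination of elements
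$y=1_{gH}\cdot x$, and $\lambda(g)^*y=1_H\cdot(\lambda(g)^*x)$ is supported in
$H$.

Suppose instead that $G/H$ is abelian, and regard its dual group $D$ as a subset
of $B(G)$.  For $\chi\in D$, the map $y\mapsto\chi\cdot y$ is conjugation by the
operator of multiplication by $\chi$ on $L^2(G)$.  So $D$ acts on $VN(G)$ by
automorphisms, with weak$^*$-continuous orbit maps.  On $\ap(\hat G)$ the orbits
are relatively norm compact, so the strong closure of $D$ there is a compact
abelian group of isometries.  Consequently the common eigenvectors span a dense
subspace of $\ap(\hat G)$.  If $y\neq0$ and $\chi\cdot y=\gamma(\chi)y$ for all
$\chi$, then $\gamma$ is a continuous character of $D$.  By Pontryagin duality
there is $g\in G$ with $\gamma(\chi)=\chi(g)$ for all $\chi$.  Then
$(\chi-1)\cdot(\lambda(g)^*y)=0$ for all $\chi\in D$, and so $\lambda(g)^*y$ is
supported in $H$.

The last assertion follows by induction along the closed derived series.
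\end{proof}

Now let $G$ be $SU(2)$ or $SO(3)$.  Let $\pi_n$ be the irreducible representation
of dimension $n$, acting on $H_n$, where $n$ is odd in the case of $SO(3)$.  Then
$VN(G)$ is the algebra of bounded families $x=(x_n)$ with $x_n\in\mc B(H_n)$, and
$A(G)$ is the $\ell^1$-sum of the coefficient spaces $A_n$ of the $\pi_n$.  The
unit ball of $A_n$ is the convex hull of the functions $(\pi_n(\cdot)\xi|\eta)$
given by unit vectors, and $x$ takes the value $(x_n\xi|\eta)$ at such a
function.

The representation $\pi_n$ occurs in $\pi_k\otimes\pi_l$ if and only if
$|k-l|<n<k+l$ and $k+l-n$ is odd, and then it occurs once.  In this case let
$V_n^{k,l}:H_n\rightarrow H_k\otimes H_l$ be an isometric intertwiner.  We regard
members of $H_k\otimes H_l$ as $k\times l$ matrices, and write $\|\cdot\|_\infty$
for their operator norm.  The next result is an instance of the principle that
random vectors are highly entangled; compare \cite{HLW}.

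\begin{proposition}\label{random}
For all sufficiently large $n$ there is a unit vector $\zeta_n\in H_n$ such that
\[ \|V_n^{k,l}\zeta_n\|_\infty\leq3\min(k,l)^{-1/8} \]
whenever $\pi_n$ occurs in $\pi_k\otimes\pi_l$.
\end{proposition}
\begin{proof}
Fix $k$ and $l$, and write $V=V_n^{k,l}$ and $d=\min(k,l)$.  Let
$X_1,\ldots,X_n$ be the image under $V$ of an orthonormal basis.  Schur's lemma,
applied to the two partial traces of $VV^*$, shows that
\[ \sum_iX_iX_i^*=\frac nk\,I_k,\qquad\sum_iX_i^*X_i=\frac nl\,I_l. \]
As the basis is arbitrary, $\|V\zeta\|_\infty\leq(n/d)^{1/2}$ for every unit
vector $\zeta$.  This suffices when $d\geq n^2$.

Suppose that $d<n^2$, which leaves at most $4n^4$ pairs $(k,l)$.  Let $\zeta$ be
uniformly distributed on the unit sphere of $H_n$, with coordinates $(c_i)$, and
let $X=V\zeta$.  The expectation of $c_i\overline{c_j}c_p\overline{c_q}$ is
$(\delta_{ij}\delta_{pq}+\delta_{iq}\delta_{jp})/(n(n+1))$, and so
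\[ \mathbb E\|X\|_\infty^4\leq\mathbb E\tr(XX^*XX^*)
=\frac{1}{n(n+1)}\Big(\frac{n^2}{k}+\frac{n^2}{l}\Big)\leq\frac2d. \]
By L\'evy's inequality \cite{Led}, a $1$-Lipschitz function on the sphere exceeds
its mean by more than $s$ with probability at most $C\exp(-cns^2)$, where $C,c>0$
are absolute constants.  We apply this to $\zeta\mapsto\|V\zeta\|_\infty$ with
$s=n^{-1/4}\leq d^{-1/8}$.  The required estimate then fails for some pair
$(k,l)$ with probability at most $4Cn^4\exp(-c\sqrt n)$, which is less than one
for large $n$.
\end{proof}

\begin{theorem}\label{su2}
Let $G$ be $SU(2)$ or $SO(3)$.  There is $x\in\ap(\hat G)$ such that
$x^*x\notin\ap(\hat G)$.
\end{theorem}
\begin{proof}
Let $\Lambda=\{3^j:j\geq j_0\}$, where $j_0$ is so large that
Proposition~\ref{random} applies to each $n\in\Lambda$.  Let $e_n\in H_n$ be a
highest weight vector of norm one.  Define $x$ by $x_n\xi=(\xi|e_n)\zeta_n$ for
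$n\in\Lambda$, and $x_n=0$ otherwise.

Let $u=(\pi_k(\cdot)\xi|\eta)$ and $v=(\pi_l(\cdot)\xi'|\eta')$ be given by unit
vectors, and let $d=\min(k,l)$.  Summing over those $n\in\Lambda$ for which
$\pi_n$ occurs in $\pi_k\otimes\pi_l$, we have
\[ \ip{x}{uv}=\sum_n\big(\xi\otimes\xi'\,\big|\,V_n^{k,l}e_n\big)
\big(V_n^{k,l}\zeta_n\,\big|\,\eta\otimes\eta'\big). \]
These $n$ are powers of $3$ lying in an interval of length $2d$, so there are at
most $2+\log_3d$ of them.  Hence
\[ |\ip{x}{uv}|\leq3d^{-1/8}(2+\log_3d), \]
which tends to $0$ as $d\rightarrow\infty$.  Let $Q_D$ be the projection of $A(G)$
onto the $\ell^1$-sum of the $A_n$ with $n\geq D$.  We have shown that the norm of
the bilinear form $\ip{x}{Q_D(u)Q_D(v)}$ tends to $0$ as $D\rightarrow\infty$.
This form differs from $\ip{x}{uv}$ by a form of finite rank, and so
$x\in\ap(\hat G)$.

Let $p=x^*x$ and $u_n=(\pi_n(\cdot)e_n|e_n)$.  Then $\|u_n\|=1$, and
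$\ip{p}{u_n}$ is $1$ for $n\in\Lambda$ and $0$ otherwise.  As $e_k\otimes e_l$ is
a highest weight vector, $u_ku_l=u_{k+l-1}$.  Let $k<k'$ belong to $\Lambda$.
Then $3k\in\Lambda$, while $k'+2k\notin\Lambda$, and so
\[ \ip{u_k\cdot p-u_{k'}\cdot p}{u_{2k+1}}=1. \]
Thus $(u_k\cdot p)_{k\in\Lambda}$ has no convergent subsequence, and
$p\notin\ap(\hat G)$.
\end{proof}

In our final theorem, a Lie group may have any number of components.

\begin{theorem}\label{lie}
For a Lie group $G$ with identity component $G_0$, the following are equivalent:
\begin{enumerate}
\item $\ap(\hat G)=C^*_\delta(G)$;
\item $G$ is amenable and $\ap(\hat G)$ is a subalgebra of $VN(G)$;
\item $G$ is amenable and $G_0$ is solvable;
\item $G$ is amenable as a discrete group.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary~\ref{discrete}, (1) implies (2).  If (3) holds, then $G/G_0$ is a
discrete amenable group.  So (4) holds, and (1) follows from
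Proposition~\ref{extension}.

Both (2) and (4) imply that $G$ is amenable.  Suppose then that $G$ is amenable
and that $G_0$ is not solvable.  The quotient of an amenable connected Lie group
by its radical is compact \cite[Chapter~3]{Pat}.  So a Levi subalgebra of the Lie
algebra of $G$ is non-zero, compact and semisimple, and it therefore contains a
copy of $\mathfrak{su}(2)$.  As $SU(2)$ is simply connected and compact, $G$ has a
closed subgroup $H$ isomorphic to $SU(2)$ or $SO(3)$.  Then (2) fails, by
Theorem~\ref{su2} and (\ref{eq:subgroup}).  Also (4) fails, as $H$ contains a
non-abelian free group.  Thus each of (2) and (4) implies (3).
\end{proof}

We have not determined which amenable groups, outside the class of Lie groups,
have the dual Bohr approximation property.  It would be interesting to have an
answer for profinite groups.

\begin{thebibliography}{99}
\normalsize
\newcommand{\bibbook}[3]{\textsc{#1}, \emph{#2}, (#3).}
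\newcommand{\bibpaper}[6]{\textsc{#1}, `#2', \emph{#3} #4 (#5) #6.}
\newcommand{\bibarxiv}[3]{\textsc{#1}, `#2', arXiv:#3.}

\bibitem{Chou} \bibpaper{C. Chou}
  {Almost periodic operators in $VN(G)$}
  {Trans. Amer. Math. Soc.}{317}{1990}{229--253}

\bibitem{Daws} \bibarxiv{M. Daws}
  {Ultrapowers of Banach algebras and modules}{0708.4029}

\bibitem{DawsM} \bibarxiv{M. Daws}
  {Weakly almost periodic functionals on the measure algebra}{0806.4973}

\bibitem{DawsBohr} \bibarxiv{M. Daws}
  {Remarks on the quantum Bohr compactification}{1307.1412}

\bibitem{DR} \bibpaper{C.\,F. Dunkl, D.\,E. Ramirez}
  {Weakly almost periodic functionals on the Fourier algebra}
  {Trans. Amer. Math. Soc.}{185}{1973}{501--514}

\bibitem{Eym} \bibpaper{P. Eymard}
  {L'alg\`ebre de Fourier d'un groupe localement compact}
  {Bull. Soc. Math. France}{92}{1964}{181--236}

\bibitem{FKV} \bibarxiv{R. Faal, A.\,A. Khosravi, H.\,R. Ebrahimi Vishki}
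  {Noncommutative weak almost periodicity and left uniform continuity over
  locally compact quantum groups}{2611.07168}

\bibitem{Gran} \bibpaper{E.\,E. Granirer}
  {Weakly almost periodic and uniformly continuous functionals on the Fourier
  algebra of any locally compact group}
  {Trans. Amer. Math. Soc.}{189}{1974}{371--382}

\bibitem{HLW} \bibpaper{P. Hayden, D.\,W. Leung, A. Winter}
  {Aspects of generic entanglement}
  {Comm. Math. Phys.}{265}{2006}{95--117}

\bibitem{Herz} \bibpaper{C. Herz}
  {Harmonic synthesis for subgroups}
  {Ann. Inst. Fourier (Grenoble)}{23}{1973}{91--123}

\bibitem{Hu} \bibpaper{Z. Hu}
  {Open subgroups of $G$ and almost periodic functionals on $A(G)$}
  {Proc. Amer. Math. Soc.}{128}{2000}{2473--2478}

\bibitem{KL} \bibbook{E. Kaniuth, A.\,T.-M. Lau}
  {Fourier and Fourier--Stieltjes algebras on locally compact groups}
  {American Mathematical Society, Providence, 2018}

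\bibitem{Lau} \bibpaper{A.\,T.-M. Lau}
  {Uniformly continuous functionals on the Fourier algebra of any locally
  compact group}
  {Trans. Amer. Math. Soc.}{251}{1979}{39--59}

\bibitem{Led} \bibbook{M. Ledoux}
  {The concentration of measure phenomenon}
  {American Mathematical Society, Providence, 2001}

\bibitem{Los1} \bibpaper{V. Losert}
  {Some properties of groups without the property $P_1$}
  {Comment. Math. Helv.}{54}{1979}{133--139}

\bibitem{Los2} \bibpaper{V. Losert}
  {Properties of the Fourier algebra that are equivalent to amenability}
  {Proc. Amer. Math. Soc.}{92}{1984}{347--354}

\bibitem{Los3} \bibarxiv{V. Losert}
  {The centre of the bidual of Fourier algebras (discrete groups)}{1605.04523}

\bibitem{Pat} \bibbook{A.\,L.\,T. Paterson}
  {Amenability}
  {American Mathematical Society, Providence, 1988}

\bibitem{Rin} \bibpaper{H. Rindler}
  {On weak containment properties}
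  {Proc. Amer. Math. Soc.}{114}{1992}{561--563}

\bibitem{Runde} \bibarxiv{V. Runde}
  {Completely almost periodic functionals}{1011.4270}

\bibitem{TT} \bibpaper{M. Takesaki, N. Tatsuuma}
  {Duality and subgroups, II}
  {J. Funct. Anal.}{11}{1972}{184--190}

\end{thebibliography}
\end{document}
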